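\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{invariant}{Invariant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mate}{\texttt{mate}}
\newcommand{\settle}{\texttt{settle}}
\newcommand{\update}{\texttt{update}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\pos}{\mathrm{pos}}

\begin{document}

\title{A Simpler Deterministic Algorithm for Fully Dynamic\\
$3/2$-Approximate Maximal Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neiman and Solomon showed that a maximal matching with no augmenting path of
length $3$, and hence a $3/2$-approximate maximum cardinality matching (MCM),
can be maintained deterministically under edge additions and deletions in
$O(\sqrt m)$ worst-case update time, where $m$ is the current number of edges.

We give a shorter, self-contained proof. One repair rule replaces the case
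analysis of additions and deletions. A first-in first-out queue of free
vertices replaces the heap of degrees, and is analyzed by a single inequality.
The proof yields the bound $O(\sqrt m)$ directly, with no additive dependence
on the number $n$ of vertices, and the algorithm uses $O(n+m)$ space.
\end{abstract}

\section{Introduction}

A fully dynamic graph has a fixed set of $n$ vertices, and changes through
\emph{updates}, each of which adds or deletes one edge. We write $m$ for the
number of edges present at the moment in question. The task considered here is
to keep a large matching of such a graph, deterministically, while spending
little time on every single update.

Scanning the neighbors of the two endpoints after each update keeps a matching
maximal at a cost of $O(n)$. Ivkovi\'c and Lloyd \cite{IL93} obtained the
amortized bound $O((n+m)^{\sqrt2/2})$. Neiman and Solomon \cite{NS} obtained
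the worst-case bound $O(\sqrt m)$, and their matching also has no augmenting
path of length $3$.

\medskip\noindent{\bf Our results.}
We give a new proof of the theorem of Neiman and Solomon at full strength: the
algorithm is deterministic, the matching is explicit and has no augmenting path
of length $1$ or $3$ after any update, and the worst-case update time is
$O(\sqrt m)$ for the \emph{current} $m$ (Theorem~\ref{thm:main}). The only
outside tools are linked lists and balanced search trees.

The original proof\footnote{Comparisons refer to the arXiv text of \cite{NS},
which proves $O(\sqrt{n+m})$ and defers $O(\sqrt m)$ to the full version. We
have not consulted the journal text.} is simplified in two places.
\begin{itemize}
\item It has separate routines for addition (four cases), for deletion, for
augmentation and for vertices of high degree, followed by a correction phase.
Here all of this is done by one rule, which never examines the type of the
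update.
\item It bounds the degrees of free vertices using a heap and an argument by
contradiction over the history of the updates. Here the bound is the inequality
$\deg(x)^2+2\,\pos(x)\le 4m$, where $\pos(x)$ is the position of $x$ in a
queue. It is checked one step at a time.
\end{itemize}
As a by-product the space is $O(n+m)$. In \cite{NS} the worst-case algorithm
uses $\Theta(n^2)$ space, and linear space is achieved by a different
algorithm, which has an amortized bound and guarantees only maximality.

\subsection{Related Work}

The closest work is \cite{NS} itself, and we keep three of its ideas: vertices
store their free neighbors; a free vertex of high degree can change places with
a \emph{surrogate} of low degree (this is the counting argument in
Lemma~\ref{lem:scan}); and a constant number of free vertices are repaired in
every update. A later exposition and implementation \cite{HKPS20} retains the
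original division into cases. As reported in \cite{NS}, Anand independently
obtained a $3/2$-approximation in amortized $O(\sqrt m)$ time.

Other known algorithms give guarantees that do not imply the theorem. Gupta and
Peng \cite{GP13} maintain a $(1+\epsilon)$-approximate MCM in
$O(\sqrt m/\epsilon^2)$ worst-case time by periodically running a static
algorithm. A $(3/2+\epsilon)$-approximate MCM can be maintained in
$O_\epsilon(m^{1/4})$ worst-case time \cite{BS15,GSSU22}. These matchings need
not be maximal. For maximal matching alone, the deterministic amortized bounds
$\tilde O(n^{8/9})$ \cite{BBKS25} and $n^{1/2+o(1)}$ \cite{CKS26} are now known.
Against an oblivious adversary, randomization gives amortized time $O(\log n)$
\cite{BGS11} and $O(1)$ \cite{Sol16} for maximal matching, and $O(\sqrt n)$
when augmenting paths of length $3$ are also excluded \cite{KN18}.

Two general devices that we use also have precedents. Round-robin processing
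is a standard route to worst-case bounds, and is applied to adjacency lists in
\cite{BS15,RSW22}. Vertices that are temporarily exempt from the invariants
appear in \cite{CS18}, and in the delayed status changes of \cite{NS}.

\subsection{Overview of the Algorithm}

Between updates, the non-isolated free vertices are kept in a queue $Q$. We
forbid short augmenting paths only \emph{between vertices of $Q$}. Taking a
vertex out of $Q$ is therefore always safe, and once both endpoints of an edge
are out, so is adding or deleting that edge. Every update is thus reduced to
one task: given a free vertex outside $Q$, match it or put it into $Q$.

For this task we give each vertex a rank: $0$ if it has a neighbor in $Q$, and
otherwise $1$ or $2$ according to whether its degree is low or high. A free
vertex of rank $0$ is matched at once. Any other free vertex tries to take a
neighbor away from a vertex of smaller rank, which then inherits the task. If
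it cannot, it joins $Q$. Both augmentation and the search for a surrogate are
instances of this move, which is made at most twice in a row since the rank
decreases.

A vertex joins $Q$ only when its degree is at most $\sqrt{2m}$, but $m$ may
shrink afterwards. So in every update we also take out the two oldest vertices
of $Q$ and treat them like the endpoints. Since $|Q|\le m$, a vertex leaves
$Q$ before $m$ can fall below half of its value at the time the vertex joined.

\section{Preliminaries}

Graphs are simple and undirected, and $N(v)$ is the set of neighbors of $v$.
Given a matching $M$, a vertex is \emph{free} if no edge of $M$ contains it.
We set $\mate(v)=w$ if $\{v,w\}\in M$, and $\mate(v)=v$ if $v$ is free. With
this convention $\mate$ is a permutation of the vertices.

An \emph{augmenting path} joins two distinct free vertices, and its edges are
alternately outside and inside $M$. It is \emph{short} if it has $1$ or $3$
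edges. A matching $M$ with no short augmenting path is clearly maximal. It also
satisfies $|M^*|\le\frac32|M|$ for an MCM $M^*$ \cite{HK73}. Indeed, a
component of $M\triangle M^*$ in which $M^*$ has the majority is an augmenting
path, so it has $k\ge2$ edges of $M$ and $k+1\le\frac32k$ edges of $M^*$.

Throughout, $O(\sqrt m)$ is read as $O(1)$ when $m=0$.

\section{General Graphs}

The graph starts with no edges, and the handling of one update is called a
\emph{round}.

\subsection{Data Structures}

We store the number $m$, all degrees, and the following.
\begin{itemize}
\item The matching $M$, as the array $\mate$ and a doubly linked list of edges,
each pointed to by its endpoints. An edge is added or dropped in $O(1)$ time.
\item Each set $N(v)$, as a balanced search tree. It has at most $m$ elements,
so a change takes $O(\sqrt m)$ time, and reading its first $r$ elements takes
$O(r+\sqrt m)$ time.
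\item A queue $Q$ of vertices, as a doubly linked list, with a pointer from
each member to its entry. The position of $x$, counted from $1$ at the front,
is denoted $\pos(x)$ and is used only in the analysis.
\item Each set $F(v)=N(v)\cap Q$, as a doubly linked list.
\end{itemize}
When $x$ is \emph{appended} to $Q$, we insert it into $F(w)$ for every
$w\in N(x)$, and keep pointers to these entries at $x$. When $x$ is
\emph{removed} from $Q$, we follow the pointers and delete the entries. No edge
at $x$ will be added or deleted while $x\in Q$, so the lists $F(v)$ stay
correct and both operations take $O(1+\deg(x))$ time. Initialization takes
$O(n)$ time, and the total space is $O(n+m)$ words.

\subsection{Algorithm}

Call a vertex \emph{pending} if it is free, not isolated, and not in $Q$.
Define
\[
\rank(v)=
\begin{cases}
0 & \text{if } F(v)\ne\emptyset,\\
1 & \text{if } F(v)=\emptyset \text{ and } \deg(v)^2\le 2m,\\
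2 & \text{if } F(v)=\emptyset \text{ and } \deg(v)^2> 2m.
\end{cases}
\]
A rank is evaluated when needed, in $O(1)$ time. It depends on the graph and on
$Q$, but not on $M$. The whole algorithm is given in Figure~\ref{fig:alg}.

\begin{figure}[!ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
$\update(\{u,v\})$:
\begin{enumerate}
\item Let $S$ consist of $u$, $v$ and the first two vertices of $Q$ (all of $Q$
if $|Q|<2$).\\ Remove from $Q$ every vertex of $S\cap Q$.
\item Add or delete the edge $\{u,v\}$. If it is in $M$, first drop it from $M$.
\item For each $z\in S$ in turn, call $\settle(z)$.
\end{enumerate}
$\settle(z)$: \ If $z$ is not pending, do nothing. Otherwise:
\begin{enumerate}
\item[(a)] If $\rank(z)=0$, pick $x\in F(z)$, remove $x$ from $Q$, and add
$\{z,x\}$ to $M$.
\item[(b)] Else, scan $N(z)$, stopping at the first $w$ for which
$w'=\mate(w)$ has $\rank(w')<\rank(z)$.
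If such a $w$ is found, drop $\{w,w'\}$ from $M$ (unless $w'=w$), add $\{z,w\}$
to $M$, and call $\settle(w')$.
\item[(c)] If the scan finds no such $w$, append $z$ to $Q$.
\end{enumerate}
\end{minipage}}
\caption{Handling an edge addition or deletion.}
\label{fig:alg}
\end{figure}

We show that two invariants hold after every step, including steps in the
middle of a round. Both hold initially, when $M$ and $Q$ are empty.

\begin{invariant}\label{inv:path}
$M$ is a matching, the vertices of $Q$ are free and not isolated, and no short
augmenting path has both ends in $Q$.
\end{invariant}

\begin{invariant}\label{inv:deg}
Every $x\in Q$ satisfies $\deg(x)^2+2\,\pos(x)\le 4m$.
\end{invariant}

\subsubsection{Excluding Short Augmenting Paths}

\begin{lemma}\label{lem:path}
Every step preserves Invariant~\ref{inv:path}.
\end{lemma}

\begin{proof}
A forbidden path is either an edge inside $Q$, or a path $x,w,w',y$ with
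$x,y\in Q$ and $\{w,w'\}\in M$. Hence it is harmless to remove a vertex from
$Q$, to drop an edge from $M$, or to add or delete a non-matching edge with no
endpoint in $Q$. This covers Steps 1 and 2.

In (a) and (b), the edge added to $M$ joins two vertices that at that moment
are free and outside $Q$; in (b), $w\notin Q$ because $\rank(z)>0$. One of its
endpoints has no neighbor in $Q$: in (a) this is $x$, by the invariant, and in
(b) it is $z$. So the new edge is not the middle of a forbidden path.

In (c), $z$ is free and not isolated. It has no neighbor in $Q$, and since the
scan failed, neither does $\mate(w)$ for any $w\in N(z)$. So no short
augmenting path leads from $z$ to $Q$, and $z$ may be appended.
\end{proof}

\begin{lemma}\label{lem:pending}
A round makes at most $12$ calls to $\settle$, and ends with no pending vertex.
\end{lemma}

\begin{proof}
Step (b) changes only $M$, so it changes no rank, and its recursive call is on
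a vertex of smaller rank. Each of the at most four vertices of $S$ therefore
accounts for at most three calls.

When $\settle(z)$ returns, $z$ is not pending and there is no new pending
vertex. This is immediate for (a) and (c). In (b), $z$ becomes matched and only
$w'$ can become pending, so the claim follows by induction on the rank.
If no vertex is pending at the start of a round, as is the case initially,
then after Step 2 all pending vertices are in $S$, and after Step 3 there are
none.
\end{proof}

Thus at the end of a round $Q$ contains every non-isolated free vertex, and
so contains both ends of every augmenting path. By Invariant~\ref{inv:path},
there is no short augmenting path.

\subsubsection{Bounding the Degree of Free Vertices}

\begin{lemma}\label{lem:scan}
The scan in (b) inspects at most $k=\lfloor\sqrt{2m}\rfloor+1$ neighbors, and
it can fail only if $\deg(z)^2\le 2m$.
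\end{lemma}

\begin{proof}
If $\rank(z)=1$, then $\deg(z)^2\le2m$ and there is nothing to prove. If
$\rank(z)=2$, then $z$ has at least $k$ neighbors, and the mates of the first
$k$ are distinct. Were all these mates of rank $2$, their degrees would sum to
at least $k^2>2m$, which is impossible. So the scan succeeds within $k$
neighbors.
\end{proof}

\begin{lemma}\label{lem:deg}
Every step preserves Invariant~\ref{inv:deg}.
\end{lemma}

\begin{proof}
Every vertex that remains in $Q$ after Step 1 has advanced at least two
positions, so its left-hand side has dropped by at least $4$. Step 2 does not
change its degree, and lowers the right-hand side by at most $4$. Steps (a) and
(b) change no degree and increase no position.

When (c) appends $z$, we have $\deg(z)^2\le 2m$ by Lemma~\ref{lem:scan}. Also
$\pos(z)=|Q|\le m$, because by Invariant~\ref{inv:path} each vertex of $Q$ lies
on an edge, and no two lie on the same edge.
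\end{proof}

By Invariant~\ref{inv:deg}, every vertex of $Q$ has degree at most $2\sqrt m$,
so appending or removing a vertex takes $O(\sqrt m)$ time. By
Lemma~\ref{lem:scan}, so does a scan. By Lemma~\ref{lem:pending}, a round
consists of $O(1)$ such operations, two changes to search trees, and $O(1)$
changes to $M$. Finally, $m$ changes by only one during the round. This proves
the theorem.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, starting from $n$ isolated vertices,
explicitly maintains under edge additions and deletions a maximal matching with
no augmenting path of length $3$, and hence a $3/2$-approximate MCM. Each
update takes $O(\sqrt m)$ time in the worst case and changes $O(1)$ edges of
the matching, and the space is $O(n+m)$, where $m$ is the current number of
edges.
\end{theorem}

\begin{thebibliography}{99}\small

\bibitem{BGS11} S.~Baswana, M.~Gupta and S.~Sen.
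Fully dynamic maximal matching in $O(\log n)$ update time.
\emph{FOCS}, 2011. arXiv:1103.1109.

\bibitem{BBKS25} A.~Bernstein, S.~Bhattacharya, P.~Kiss and T.~Saranurak.
Deterministic dynamic maximal matching in sublinear update time.
\emph{STOC}, 2025. arXiv:2504.20780.

\bibitem{BS15} A.~Bernstein and C.~Stein.
Fully dynamic matching in bipartite graphs.
\emph{ICALP}, 2015. arXiv:1506.07076.

\bibitem{CS18} M.~Charikar and S.~Solomon.
Fully dynamic almost-maximal matching: Breaking the polynomial barrier for
worst-case time bounds. \emph{ICALP}, 2018. arXiv:1711.06883.

\bibitem{CKS26} J.~Chuzhoy, S.~Khanna and J.~Song.
A faster deterministic algorithm for fully dynamic maximal matching.
\emph{STOC}, 2026. arXiv:2605.00797.

\bibitem{GSSU22} F.~Grandoni, C.~Schwiegelshohn, S.~Solomon and A.~Uzrad.
Maintaining an EDCS in general graphs: Simpler, density-sensitive and with
worst-case time bounds. \emph{SOSA}, 2022. arXiv:2108.08825.

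\bibitem{GP13} M.~Gupta and R.~Peng.
Fully dynamic $(1+\epsilon)$-approximate matchings.
\emph{FOCS}, 2013. arXiv:1304.0378.

\bibitem{HKPS20} M.~Henzinger, S.~Khan, R.~Paul and C.~Schulz.
Dynamic matching algorithms in practice.
\emph{ESA}, 2020. arXiv:2004.09099.

\bibitem{HK73} J.~E.~Hopcroft and R.~M.~Karp.
An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs.
\emph{SIAM J. Comput.}, 2(4):225--231, 1973.

\bibitem{IL93} Z.~Ivkovi\'c and E.~L.~Lloyd.
Fully dynamic maintenance of vertex cover. \emph{WG}, 1993.

\bibitem{KN18} M.~J.~Kashyop and N.~S.~Narayanaswamy.
Fully dynamic $3/2$ approximate maximum cardinality matching in $O(\sqrt n)$
update time. arXiv:1810.01073, 2018.

\bibitem{NS} O.~Neiman and S.~Solomon.
Simple deterministic algorithms for fully dynamic maximal matching.
arXiv:1207.1277, 2012. Also in \emph{STOC}, 2013, and
\emph{ACM Trans. Algorithms}, 12(1), 2016.

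\bibitem{RSW22} M.~Roghani, A.~Saberi and D.~Wajc.
Beating the folklore algorithm for dynamic matching.
\emph{ITCS}, 2022. arXiv:2106.10321.

\bibitem{Sol16} S.~Solomon.
Fully dynamic maximal matching in constant update time.
\emph{FOCS}, 2016. arXiv:1604.08491.

\end{thebibliography}

\end{document}
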